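# The steepest stable rise of the primordial tensor spectrum from an early scalar-tensor epoch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primordial gravitational waves (PGW) record the expansion of the universe before nucleosynthesis, and a scalar field coupled conformally and disformally to the plasma can amplify them. This effect has been studied numerically for a few couplings. We treat arbitrary coupling functions, in the absence of a scalar potential. For both a canonical and a D-brane kinetic term, we find a necessary and sufficient condition for an expansion history to be a solution free of ghosts and gradient instabilities, and we reconstruct the coupling explicitly. The spectral slopes that such epochs can sustain fill the interval $(-4/5,2)$ in the canonical case and $(-2,1)$ in the D-brane case. In particular, a negative disformal coupling produces peaks that rise with any slope between the kination value 1 and 2, with no mode faster than light during the steep phase. A constant negative coupling gives an $f^{4/3}$ spectrum, whose asymptotic amplitude is independent of the initial conditions. We also show that the steeper profiles reported earlier do not follow from the tensor wave equation, and that their backgrounds are unstable.

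## 1 Introduction

Many extensions of general relativity (GR) contain a scalar field that enters the metric felt by matter, through a conformal and a disformal coupling [1]. The position of a D-brane is a standard example [2]. Such couplings must be weak today, but they may have controlled the expansion before Big Bang Nucleosynthesis [3, 4].

Inflationary tensor modes probe that period. Modes entering the horizon during kination acquire a spectrum $\Omega_{\rm GW}\propto f$ [5], and a short kination era produces a peak [6, 7]. A Dirac–Born–Infeld kinetic term was recently shown to lower this slope [8]. A slope above one requires an equation of state $w>1$. The familiar ways to obtain it are a negative potential [9], or a kinetic term whose fluctuations are faster than light [10].

PGW from conformally coupled scalars were considered in [11]. Chowdhury, Tasinato and Zavala [12] included disformal couplings. For three positive couplings they numerically found peaks rising as $f^5$, $f^{20}$ and $f^{25}$, and they later applied the mechanism to pulsar timing data [13]. They also noted that the same estimate gives only the kination slope when evaluated in the Einstein frame. Their analysis did not address the stability of the backgrounds, or the spectra available for general couplings.

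In this work we classify all stable expansion histories of the theories of [12] with a radiation bath, and we find the optimal range of spectral slopes. The wave equation selects the Einstein frame estimate, so positive couplings cannot sustain a slope above one. Negative couplings can. They reach every slope below two, with a canonical scalar and no potential. For a given end temperature of the epoch, the signal can then exceed that of kination by orders of magnitude.

Several ingredients are known. Tensor perturbations are frame independent [14, 15]. A large pressure can destabilise a disformally coupled scalar [16, 17], and negative couplings were found to be unstable in dark sector models [18]. A constant negative coupling was studied as an alternative to potential-driven inflation in [19, 20], and Clayton and Moffat [19] found the background that we use in section 4.3. Our new results are the classification, the optimal ranges, and the stable spectra steeper than kination.

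Section 2 relates the PGW spectrum to the expansion history, with controlled errors. Section 3 classifies the stable histories. Section 4 derives their spectra and compares them with [12]. We conclude in section 5, and three appendices contain the technical steps.

## 2 Primordial gravitational waves for a general expansion history

Consider a flat FLRW universe with $3M_{\rm Pl}^2H^2=\rho$ and $w=P/\rho\geq0$, which ends in a radiation era. Let $N=\ln a$, with a subscript $N$ denoting a derivative. We describe the history by

$$E(N)=\frac{a^4\rho}{\lim_{N\to\infty}a^4\rho},\qquad E_N=(1-3w)E. \tag{2.1}$$

Standard radiation domination is $E\equiv1$. In terms of $x=k/(aH)$, a tensor mode obeys

$$h_{NN}+\tfrac32(1-w)h_N+x^2h=0,\qquad x_N=\tfrac12(1+3w)x. \tag{2.2}$$

Inflation prepares the frozen solution, for which $h\to1$ and $a^3Hh_N\to0$ at early times.

Deep inside the horizon, the energy density of the mode is proportional to $a^{-4}J$, where

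$$J=E\left[x^2h^2+(h+h_N)^2\right]. \tag{2.3}$$

For $E\equiv1$ one has $h=\sin x/x$ and $J=1$. At fixed primordial spectrum, therefore,

$$\Omega_{\rm GW}(f)=\mathcal R(f)\,\Omega^{\rm std}_{\rm GW}(f),\qquad \mathcal R=\lim_{N\to\infty}J. \tag{2.4}$$

The usual estimate is $\mathcal R\simeq E_k$, where $E_k$ is the value of $E$ at $x=1$. Its slope is

$$n=\frac{d\ln E_k}{d\ln k}=\frac{2(3w-1)}{3w+1}. \tag{2.5}$$

We shall meet large and rapidly varying $w$, so we need error estimates that hold uniformly.

**Lemma.** *(a) For every history with $w\geq0$ and every $k$,*

$$\frac1{4e}\leq\frac{\mathcal R}{E_k}\leq2e. \tag{2.6}$$

*(b) Take a sequence of such histories and wavenumbers. Suppose that $w$ tends to a constant, uniformly on bounded intervals of $N$ around horizon crossing, and let $n$ be the corresponding slope (2.5). Then*

$$\frac{\mathcal R}{E_k}\to\mathcal A(n)=\frac1\pi\left(\frac2p\right)^{2p}\Gamma\!\left(p+\tfrac12\right)^2,\qquad p=1-\frac n2. \tag{2.7}$$

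The coefficient $\mathcal A$ is the known one for constant $w$ [21, 22]. The proof is in appendix A.

## 3 Scalar-tensor theories

We use the action of [12], with the potential neglected as it is there:

$$S=\int d^4x\sqrt{-g}\left[\frac{M_{\rm Pl}^2}2R-\frac b2(\partial\phi)^2+\tau(\phi)(1-s)\right]+S_m[\tilde g], \tag{3.1}$$

$$\tilde g_{\mu\nu}=C(\phi)g_{\mu\nu}+D(\phi)\partial_\mu\phi\,\partial_\nu\phi,\qquad s=\sqrt{1+\Delta(\partial\phi)^2},\qquad \Delta=\frac DC. \tag{3.2}$$

The Lorentz factor is $\gamma=1/s$. The couplings are smooth, and there are two cases.

- **Phenomenological case:** $b=1$ and $\tau=0$. The causality constraints $C>0$ and $s^2>0$ allow either sign of $D$.
- **D-brane case:** $b=0$ and $M^4CD=1$. The tension is $\tau=M^4C^2=1/\Delta$.

We treat the plasma as a perfect fluid. For scalar and tensor perturbations its Lagrangian is the pressure $\tilde p(\tilde T)$, where $\tilde T^2=-\tilde g^{\mu\nu}\partial_\mu\chi\,\partial_\nu\chi$ and $\chi$ is a velocity potential. We take $\tilde p\propto\tilde T^4$, as is appropriate above the electroweak scale. Appendix C treats a general equation of state.

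Using

$$\sqrt{-\tilde g}=C^2s\sqrt{-g},\qquad \tilde g^{\mu\nu}=\frac1C\left(g^{\mu\nu}-\frac{\Delta}{s^2}\partial^\mu\phi\,\partial^\nu\phi\right),$$

we obtain

$$S_m=\int d^4x\sqrt{-g}\;s\,p_R(\theta),\qquad \theta^2=-(\partial\chi)^2+\frac\Delta{s^2}(\partial\phi\cdot\partial\chi)^2, \tag{3.3}$$

where $p_R=C^2\tilde p\propto\theta^4$. Radiation thus feels the couplings only through $\Delta$.

### Cosmological equations

On the background, $s^2=1-\Delta\dot\phi^2$ and $\theta=\dot\chi/s$. The equation for $\chi$ says that $a^3p_R'(\theta)$ is constant. Hence

$$\rho_R\equiv\theta p_R'-p_R=C^2\tilde\rho\propto a^{-4}.$$

Eliminating $\chi$ at fixed conserved momentum leaves the Lagrangian

$$L=a^3\left[\tfrac b2\dot\phi^2+\tau(1-s)-s\rho_R(a)\right]. \tag{3.4}$$

The total Einstein frame density and pressure follow from $a^3\rho=\dot\phi\,\partial L/\partial\dot\phi-L$ and $3a^2P=\partial L/\partial a$:

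$$\rho=\frac b2\dot\phi^2+\frac{\tau+\rho_R}s-\tau,\qquad P=\frac b2\dot\phi^2+\tau(1-s)+\frac{s\rho_R}3. \tag{3.5}$$

The scalar equation has the form

$$\mathcal K\ddot\phi+3H\mathcal G\dot\phi=O(\dot\phi^2), \tag{3.6}$$

where the right side vanishes for constant couplings, and

$$\mathcal K=b+\frac{\Delta(\tau+\rho_R)}{s^3},\qquad \mathcal G=b+\frac{\Delta(\tau-\rho_R/3)}s. \tag{3.7}$$

We shall use two consequences of these equations.

1. If $\mathcal K>0$, eq. (3.6) implies that $\dot\phi$ either vanishes identically or never vanishes.
2. The combination $a^3[\dot\rho+3H(\rho+P)]$ equals $\dot\phi$ times the Euler–Lagrange expression of (3.4). For $\dot\phi\neq0$, the scalar equation is therefore equivalent to total energy conservation.

We require the standard radiation era to be recovered, so that $\rho/\rho_R\to1$ at late times. Then $E=\rho/\rho_R$, and energy conservation reads

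$$P=\tfrac13\rho_R\,(E-E_N). \tag{3.8}$$

### 3.1 Perturbations and stability

Set $g_{ij}=a^2(e^h)_{ij}$, with $h_{ij}$ transverse and traceless. The scalar and fluid actions do not depend on $h_{ij}$, so eq. (2.2) holds with the Einstein frame expansion rate.

The same $h_{ij}$ perturbs the Jordan metric $\tilde g$. In terms of $\tilde a=C^{1/2}a$ and the Jordan conformal time $d\tilde\eta=s\,dt/a$, its action is

$$S_h=\frac{M_{\rm Pl}^2}8\int d\tilde\eta\,d^3x\,\frac{\tilde a^2}{C\gamma}\left[(\partial_{\tilde\eta}h_{ij})^2-\gamma^2(\nabla h_{ij})^2\right]. \tag{3.9}$$

A Jordan frame calculation must therefore include a running Planck mass and a tensor speed $\gamma$.

For scalar perturbations, let $\pi=\delta\phi$ and $\sigma=\delta\chi+(\Delta\dot\phi\,\theta/s)\pi$. Appendix B shows that the two-derivative part of their action is

$$S_2=\frac12\int dt\,d^3x\,a^3\left[\mathcal K\dot\pi^2-\mathcal G\frac{(\nabla\pi)^2}{a^2}+\frac{p_R''}s\left(\dot\sigma^2-\frac{s^2}3\frac{(\nabla\sigma)^2}{a^2}\right)\right]. \tag{3.10}$$

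The sound mode $\sigma$ is always healthy. The mode $\pi$ has squared speed $c_\phi^2=\mathcal G/\mathcal K$, in agreement with [16] for the canonical case. In these coordinates gravitons have speed 1 and light has speed $s$.

We define a **stable epoch** to be an expanding solution with $\dot\phi\not\equiv0$, with $E\to1$ at late times, and with $\mathcal K>0$ and $\mathcal G>0$ throughout. Stability here means the absence of ghosts and gradient instabilities.

### 3.2 Phenomenological case

**Result 1.** *A smooth function $E(N)$ tending to 1 is the history of a stable epoch, for some couplings $C$ and $D$, if and only if*

$$E>1,\qquad E_N<F(E)\equiv\frac47\left(4E-\sqrt{9E^2+7}\right) \tag{3.11}$$

*for all $N$. Up to a shift and a reflection of $\phi$, the history determines $D/C$ along the trajectory:*

$$s=\tfrac12\left[\sqrt{(2E+E_N)^2+12}-(2E+E_N)\right], \tag{3.12}$$

$$\frac{\phi_N^2}{M_{\rm Pl}^2}=6\left(1-\frac1{sE}\right),\qquad \frac DC=\frac{1-s^2}{2\rho_R\,(E-1/s)}. \tag{3.13}$$

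To derive this, set $b=1$ and $\tau=0$ in (3.5) and (3.8). They become

$$\dot\phi^2=2\rho_R\left(E-\frac1s\right),\qquad E_N=\frac3s-s-2E. \tag{3.14}$$

Substituting $\Delta=(1-s^2)/\dot\phi^2$ in (3.7) gives

$$\frac{\dot\phi^2}{\rho_R}\mathcal K=2E-\frac3s+\frac1{s^3}=2(E-1)+\frac{(s-1)^2(2s+1)}{s^3}, \tag{3.15}$$

$$\frac{\dot\phi^2}{\rho_R}\mathcal G=2E-\frac7{3s}+\frac s3. \tag{3.16}$$

*Necessity.* In a stable epoch $\dot\phi$ never vanishes, so $E>1/s$. Suppose that $E\leq1$ at some time. Then $s>1$, and $\mathcal K>0$ together with (3.14) gives

$$E_N<\frac1{s^3}-s<0.$$

Thus $E$ decreases from then on and cannot tend to 1. It follows that $E>1$ at all times.

The right side of (3.16) increases with $s$ and vanishes at $s_0=\sqrt{9E^2+7}-3E$. By (3.14), $E_N$ decreases with $s$ at fixed $E$, and it equals $F(E)$ at $s=s_0$. Hence $\mathcal G>0$ requires $E_N<F(E)$.

*Sufficiency.* Given a history obeying (3.11), define $s$ by (3.12). This solves the second equation in (3.14), and $s>s_0$.

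At $s=1/E$, the right side of (3.16) equals $(1/E-E)/3<0$. Therefore $s_0>1/E$, and the first equation in (3.14) defines a positive $\dot\phi^2$. The field $\phi(N)$ is then strictly monotonic, so (3.13) defines a smooth function $\Delta(\phi)$.

The Friedmann, fluid and conservation equations hold by construction, and they imply the scalar equation. Finally, (3.15) is positive because $E>1$, and (3.16) is positive because $s>s_0$. This proves Result 1.

The criterion puts no lower bound on $E_N$. Moreover,

$$\tfrac47(E-1)<F(E)<\tfrac47E\quad\text{for }E>1, \tag{3.17}$$

$$D<0\iff E_N<-2(E-1). \tag{3.18}$$

Every stable epoch therefore has $w>1/7$. Also, every positive excess density $\rho-\rho_R$ that redshifts faster than $a^{-6}$ is produced stably by a negative coupling. The ghost that threatens negative couplings is absent by the identity (3.15).

We can also compare the speed of the scalar with that of light. Eqs. (3.7) and (3.14) give

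$$s^2\mathcal K-\mathcal G=(s^2-1)\,\frac{3sE-5}{3(sE-1)}. \tag{3.19}$$

Whenever $D\leq0$ and $E\geq5/3$, the scalar, the gravitons and the sound waves all travel no faster than light, however large $w$ is.

### 3.3 D-brane scalar-tensor theories

**Result 2.** *A smooth function $E(N)$ tending to 1 is the history of a stable D-brane epoch, for some $C(\phi)$, if and only if*

$$-2(E-1)<E_N<E-1 \tag{3.20}$$

*for all $N$. The tension along the trajectory is determined by*

$$\gamma=\frac{3E+1}{E-E_N+3},\qquad \tau=\rho_R\frac{E-\gamma}{\gamma-1},\qquad \dot\phi^2=\tau(1-\gamma^{-2}). \tag{3.21}$$

Here $\mathcal K=\gamma^3(1+\rho_R/\tau)$ is always positive, and $\mathcal G>0$ means $\tau>\rho_R/3$. Eq. (3.5) can be written as

$$\rho-\rho_R=(\tau+\rho_R)(\gamma-1),\qquad P-\frac{\rho_R}3=\left(\tau-\frac{\rho_R}3\right)\frac{\gamma-1}\gamma. \tag{3.22}$$

A stable epoch has $\gamma>1$, so $0<P-\rho_R/3<\rho-\rho_R$. By (3.8), these inequalities are (3.20).

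Conversely, assume them and define $\gamma=(\rho+\rho_R/3)/(P+\rho_R)$, which exceeds 1. Define $\tau$ by the first equation in (3.22). The second then holds identically, and it shows that $\tau>\rho_R/3$. Thus $\dot\phi^2>0$ and $\phi(N)$ can be inverted, giving $C(\phi)=\sqrt\tau/M^2$. The field equations follow as in section 3.2, which proves Result 2.

## 4 The rise of the primordial tensor spectrum

### 4.1 Conformal coupling

For $D=0$, eq. (3.14) gives $E-1\propto a^{-2}$ for every $C(\phi)$. This is ordinary kination.

Mass thresholds can later drive $C$ to its present value, which we normalise to 1. The Einstein frame pressure stays non-negative, so the Lemma still applies. A mode that enters earlier, while the field is at rest, has its amplitude set by

$$a^4\rho=a^4C^2\tilde\rho=\tilde a^4\tilde\rho.$$

Entropy conservation fixes this quantity to its standard value. The high-frequency plateau is therefore that of GR. The step proportional to $C$ found in [12] is cancelled by the running Planck mass in (3.9).

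### 4.2 Disformal rise

**Result 3.** *Let $n_\pm$ be as in Table 1. For every stable epoch and all $f_2>f_1$,*

$$\frac1{8e^2}\left(\frac{f_2}{f_1}\right)^{n_-}\leq\frac{\mathcal R(f_2)}{\mathcal R(f_1)}\leq8e^2\left(\frac{f_2}{f_1}\right)^{n_+}. \tag{4.1}$$

*Conversely, let $n_-<n_2<0<n_1<n_+$. There are stable epochs whose spectra rise as $f^{n_1}$ and then fall as $f^{n_2}$, each over arbitrarily many decades. The exponents in (4.1) are therefore optimal.*

| Theory | Range of $w$ | $n_-$ | $n_+$ |
|---|---|---|---|
| Phenomenological, any $D$ | $(1/7,\infty)$ | $-4/5$ | $2$ |
| Phenomenological, $D\geq0$ | $(1/7,1)$ | $-4/5$ | $1$ |
| D-brane | $(0,1)$ | $-2$ | $1$ |

*Table 1: Equations of state and limiting slopes of stable epochs.*

The ranges of $w$ follow from (2.1), (3.17), (3.18) and (3.20). Integrating (2.5) and applying (2.6) at both frequencies gives (4.1).

For the converse, write

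$$E=1+\exp\int_0^N\nu(N')\,dN',\qquad \nu_j=\frac{2n_j}{n_j-2}. \tag{4.2}$$

Choose a smooth $\nu$ such that

$$\nu=\begin{cases}\nu_2,&N\leq-\ell-\delta,\\ \nu_1,&-\ell\leq N\leq-\delta,\\ -2,&N\geq0,\end{cases} \tag{4.3}$$

with monotonic interpolation across the two gaps of width $\delta$.

In the phenomenological case, $n_2>-4/5$ gives $\nu<4/7$ everywhere. The history is stable by (3.17) and Result 1. If $n_1\leq1$, then $\nu\geq-2$ and $D\geq0$.

In the D-brane case, we replace the last stage by $\nu=-2+c\,e^{-4N}$ with small $c>0$. Then $-2<\nu<1$, so Result 2 applies. Eq. (3.21) shows that the tension has a finite late-time limit.

Let $f_*$ be the frequency that would enter the horizon at $N=0$ in GR. A mode crossing at time $N$ has $f/f_*=e^{-N}E^{1/2}$. Now take $\ell\to\infty$ and $\delta\to0$, and consider modes that cross increasingly far from the gaps, with $E_k\to\infty$. Around their crossing, $w\to(1-\nu_j)/3$. Part (b) of the Lemma gives

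$$\mathcal R(f)\sim\begin{cases}\mathcal A(n_1)\,(f/f_*)^{n_1},&f_*\ll f\ll f_p,\\[3pt] \mathcal A(n_2)\,(f_p/f_*)^{n_1}(f/f_p)^{n_2},&f\gg f_p,\ E_k\gg1,\end{cases} \tag{4.4}$$

where $f_p=f_*e^{(1-\nu_1/2)\ell}$ and $\sim$ means that the ratio of the two sides tends to one. This proves Result 3.

#### Peaks steeper than kination

Take $C=1$, $1<n_1<2$ and large $\ell$ in this construction. Wherever $D<0$ we have $E\geq2$. By (3.19), no mode is faster than light during the steep phase. On the falling branch $D>0$, and gravitons are faster than light, as in the disformal models of [12].

For $N\geq0$ the coupling vanishes identically. The late universe is thus described by GR and a decoupled free scalar.

The coupling needed on the steep branch is simple. For $E\gg1$, eqs. (3.12) and (3.13) give $s\simeq(|\nu_1|-2)E$ and $\phi_N\simeq\sqrt6M_{\rm Pl}$. Hence

$$D\propto-e^{\lambda\phi/M_{\rm Pl}},\qquad n_1=\frac{2(4-\sqrt6\lambda)}{6-\sqrt6\lambda},\qquad \lambda<\frac2{\sqrt6}. \tag{4.5}$$

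The negative sign remains necessary if a potential $V\geq0$ is added. Indeed, for $s\leq1$,

$$\rho-P=2V+\frac{\tau(1-s)^2}s+\rho_R\left(\frac1s-\frac s3\right)>0. \tag{4.6}$$

Table 2 illustrates the gain over kination. We assume a scale-invariant primordial spectrum with $r=0.036$, for which $\Omega^{\rm std}_{\rm GW}h^2\simeq5\times10^{-17}$. We use $f_*\simeq2.65\times10^{-8}\,{\rm Hz}\,(\tilde T_*/{\rm GeV})$ [23], where $\tilde T_*$ is the temperature at $N=0$, when $E$ has fallen to 2.

| $n_1$ | $\mathcal A(n_1)$ | $\tilde T_*=10^3$ GeV, $f=10$ mHz | $\tilde T_*=10^5$ GeV, $f=10$ Hz |
|---|---|---|---|
| 1 (kination) | 1.27 | $2\times10^{-14}$ | $2\times10^{-13}$ |
| 4/3 | 1.34 | $2\times10^{-13}$ | $4\times10^{-12}$ |
| 9/5 | 1.29 | $3\times10^{-12}$ | $2\times10^{-10}$ |

*Table 2: $\Omega_{\rm GW}h^2$ from the rising branch of (4.4), at frequencies in the LISA and Einstein Telescope bands.*

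### 4.3 Constant negative disformal factor

A slope above one already occurs for $C=1$ and $D=-\Lambda^{-4}$. Let $z=\rho_R/\Lambda^4$. The momentum conjugate to $\phi$ in (3.4) is conserved, which gives

$$\sqrt{1-s^{-2}}\,(s-z)=q\,z^{3/4} \tag{4.7}$$

for a constant $q$. This is the first integral found in [19].

Any solution with $\dot\phi\neq0$ that reaches $z<1$ has $q>0$. For $q>0$, eq. (4.7) has a unique root at each $z$, because its left side increases from zero to infinity on $s>\max(1,z)$. On this root,

$$\mathcal K=1-\frac z{s^3}>0,\qquad \mathcal G=1+\frac z{3s}>0,\qquad E=\frac{s^2-1}{2z}+\frac1s. \tag{4.8}$$

At late times $s^2-1\sim q^2z^{3/2}$, so $E\to1$ and the solution is a stable epoch. At early times $s\sim z$ and $E\sim z/2$. Eq. (3.14) then gives $E_N/E\to-4$, that is, $w\to5/3$.

Let $f_\Lambda\simeq1.1\times10^{-5}\,{\rm Hz}\,(\Lambda/{\rm TeV})$ be the frequency that would enter at $z=1$ in GR. Then $f/f_\Lambda=z^{1/4}E^{1/2}$, so $E_k\sim2^{-1/3}(f/f_\Lambda)^{4/3}$. Part (b) of the Lemma yields

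$$\mathcal R(f)\sim\frac{18^{1/3}\,\Gamma(5/6)^2}\pi\left(\frac f{f_\Lambda}\right)^{4/3}\simeq1.06\left(\frac f{f_\Lambda}\right)^{4/3}. \tag{4.9}$$

This amplitude depends only on $\Lambda$. The constant $q$ determines where the asymptotic regime begins, namely at $z^{1/4}\gg\max(1,q)$. In this model the coupling never switches off, and the scalar becomes faster than light once $sE<5/3$.

### 4.4 Comparison with earlier disformal peaks

In [12] the Jordan frame expansion rate is inserted into the GR horizon-crossing formula. For $C=1$ this gives an enhancement $\gamma^2E$, whereas the wave equation gives $E$ up to the bounded factor (2.6).

The D-brane exponents of [12] can be traced to this step. For $\tau=M^4$, momentum conservation gives, for a constant $Q$,

$$\gamma^2=1+\frac{Q^2}{a^6(M^4+\rho_R)^2},\qquad \rho=\sqrt{(M^4+\rho_R)^2+Q^2a^{-6}}-M^4. \tag{4.10}$$

For large $Q$ there are three stages with $E\gg1$:

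| Stage | $\gamma$ | $E$ | $\gamma^2E$ |
|---|---|---|---|
| $\rho_R\gg M^4$, $\gamma\gg1$ | $\propto a$ | $\propto a$ | $\propto a^3$ |
| $\rho_R\ll M^4$, $\gamma\gg1$ | $\propto a^{-3}$ | $\propto a$ | $\propto a^{-5}$ |
| $\rho_R\ll M^4$, $\gamma\simeq1$ | $\simeq1$ | $\propto a^{-2}$ | $\propto a^{-2}$ |

With the standard assignment $f\propto1/a$, the last column reproduces the reported $f^{-3}$, $f^5$ and $f^2$. The wave equation instead gives slopes $-2$ and $1$, as in the Einstein frame estimate of [12]. The phenomenological examples also have $0\leq w<1$, so they cannot sustain slopes of 20 or 25.

There is a separate problem with these backgrounds. For constant couplings, eq. (3.6) reads

$$\frac{d\ln|\dot\phi|}{dN}=-3c_\phi^2. \tag{4.11}$$

With constant $D>0$, the Lorentz factor can therefore grow only during a gradient instability.

The three benchmarks of [12] start at $\tilde T=10^7$ GeV, where $\tilde p\simeq1.2\times10^{29}\,{\rm GeV}^4$. The constant, quadratic and D-brane couplings have $D\tilde p\simeq6\times10^7$, $3\times10^7$ and $6\times10^8$, respectively. Since $D\tilde p>1$ implies $\mathcal G<0$, all three are unstable, with a growth rate proportional to the wavenumber. The benchmark of [13] also starts with $\tilde p\gg M^4$.

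## 5 Conclusions

We have found all expansion histories that a conformally and disformally coupled scalar without potential can produce in a radiation bath, with no ghost or gradient instability, before the standard radiation era. They are given by (3.11) for a canonical scalar and by (3.20) for a D-brane.

These conditions fix the optimal range of PGW slopes. Negative disformal couplings give stable peaks that rise with any slope between 1 and 2. The spectrum also distinguishes the theories. Within this class, and for a scale-invariant primordial spectrum, a sustained rise steeper than $f$ requires a canonical scalar with $D<0$. A sustained fall steeper than $f^{-4/5}$ requires the D-brane kinetic term. No stable epoch produces both.

Our analysis is classical and linear, and it leaves three questions open.

- **Initial conditions.** The steep phase is not an attractor. To leading order at large $s$ and $E$, eq. (3.14) becomes $d\dot\phi/dN+3\dot\phi=-\rho_R\sqrt{-\Delta}$. A relative error in the initial velocity then grows by about $E_{\rm peak}^{1-1/n_1}$. We have not constructed a reheating stage that supplies the required data.
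- **Ultraviolet completion.** Positivity bounds select $D>0$ for standard Lorentz invariant completions [24]. Within this class, a measured slope above one would be evidence against their assumptions.
- **Backreaction.** Scalar fluctuations limit kination to about ten e-folds [25], corresponding to $E\sim e^{20}$. The entries of Table 2 have $E_k\lesssim3\times10^6$, but we have not derived the corresponding limit for $w>1$.

## A Proof of the Lemma

Place horizon crossing at $N=0$. Since $w\geq0$, we have $x_N\geq x/2$.

*Outside the horizon.* Eq. (2.2) is equivalent to $(a^2h_N/x)_N=-a^2xh$. The frozen solution therefore satisfies $h=1-\mathcal Wh$, where

$$(\mathcal Wh)(N)=\int_{-\infty}^NdN'\,x(N')\int_{-\infty}^{N'}dN''\,e^{2(N''-N')}x(N'')\,h(N''). \tag{A.1}$$

Because $x$ increases and $(x^2)_N\geq x^2$, we have $\mathcal W1\leq x^2/2$. On $N\leq0$, the map $h\mapsto1-\mathcal Wh$ is thus a contraction in the supremum norm, and it preserves $0\leq h\leq1$. Its fixed point obeys

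$$1-\frac{x^2}2\leq h\leq1,\qquad -\frac{x^2}2\leq h_N\leq0.$$

At $x=1$, these bounds give $1/4\leq J/E_k\leq2$.

*Inside the horizon.* Let $u=xh$ and $v=h+h_N$, so that $J=E(u^2+v^2)$. Eqs. (2.1) and (2.2) give $J_N=(1-3w)E\,uv/x$. Hence

$$\frac{|J_N|}J\leq\frac{|1-3w|}{2x}\leq\frac{1+3w}{2x}=-\left(\frac1x\right)_N.$$

The limit (2.4) therefore exists, and

$$\left|\ln\frac{\mathcal R}{J(N)}\right|\leq\frac1{x(N)}. \tag{A.2}$$

Setting $N=0$ proves part (a).

*The limit.* Under the hypothesis of part (b), $x(N)\to e^{N/p}$ pointwise, while $x\leq e^{N/2}$ for $N\leq0$. Each term of the series $h=\sum_j(-\mathcal W)^j1$ converges by dominated convergence, and the $j$th term is bounded by $2^{-j}$. Thus $h$ converges on $N\leq0$, and so does $h_N$ by (A.1). Continuous dependence on the coefficients of (2.2) extends the convergence to any interval $[0,N_1]$.

The limit is the constant-$w$ solution

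$$h=\Gamma\!\left(p+\tfrac12\right)\left(\frac2{px}\right)^{p-1/2}J_{p-1/2}(px),\qquad \frac E{E_k}=x^{2p-2},$$

where $J_{p-1/2}$ is a Bessel function. Its large-argument form gives $J/E_k\to\mathcal A(n)$. By (A.2), stopping at $N_1$ introduces an error of at most $e^{-N_1/2}$ in $\ln\mathcal R$, uniformly along the sequence. Letting $N_1\to\infty$ proves part (b).

## B The quadratic action

The action (3.1), (3.3) describes Einstein gravity with two scalars whose Lagrangian contains only first derivatives. In the spatially flat gauge, the scalar shift enters the quadratic action linearly. Its constraint fixes the lapse perturbation to a combination of the undifferentiated field perturbations [26]. Metric perturbations therefore do not affect the two-derivative terms. Neither do derivatives of $\Delta$ and $\tau$.

Write $\xi=\delta\chi$. The time derivatives come from

$$L_0=\frac b2\dot\phi^2-\tau s+s\,p_R(\dot\chi/s).$$

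We have $\partial s/\partial\dot\phi=-\Delta\dot\phi/s$, $\partial^2s/\partial\dot\phi^2=-\Delta/s^3$ and $\partial(sp_R)/\partial s=-\rho_R$. The quadratic part of $L_0$ is thus

$$\frac12\left[b+\frac{\Delta(\tau+\rho_R)}{s^3}\right]\dot\pi^2+\frac{p_R''}{2s}\left(\dot\xi+\frac{\Delta\dot\phi\,\theta}s\dot\pi\right)^2. \tag{B.1}$$

At second order, spatial gradients contribute

$$\delta s=\frac{\Delta(\nabla\pi)^2}{2sa^2},\qquad \delta(\theta^2)=-\frac1{a^2}\left(\nabla\xi+\frac{\Delta\dot\phi\,\theta}s\nabla\pi\right)^2.$$

The gradient part of the Lagrangian is therefore

$$-\frac1{2a^2}\left[b+\frac{\Delta(\tau-p_R)}s\right](\nabla\pi)^2-\frac{sp_R'}{2\theta a^2}(\nabla\sigma)^2. \tag{B.2}$$

The last bracket in (B.1) equals $\dot\sigma$ up to an undifferentiated term. For radiation, $p_R=\rho_R/3$ and $p_R'=\theta p_R''/3$, which gives (3.10).

## C A general equation of state

For $C=1$, Result 1 extends to a fluid with positive squared sound speed and any $0<\tilde w(N)\leq1$. This includes the Standard Model mass thresholds. Set $E=\rho/\tilde\rho$. Eqs. (B.1), (B.2), (3.15) and the first equation in (3.14) are unchanged, while

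$$E_N=3\left[\frac1s-\tilde ws-(1-\tilde w)E\right],\qquad \frac{\dot\phi^2}{\tilde\rho}\mathcal G=2E-\frac{2+\tilde w}s+\tilde ws. \tag{C.1}$$

If $E\leq1$, then $s>1$, and $\mathcal K>0$ implies

$$E_N<-\frac{3(s^2-1)(2\tilde ws^2+1-\tilde w)}{2s^3}<0.$$

Hence $E>1$, as before. The second expression in (C.1) increases with $s$ and equals $\tilde w(1/E-E)<0$ at $s=1/E$. The rest of the argument of section 3.2 applies, and the necessary and sufficient condition becomes

$$E>1,\qquad E_N<\frac{3(1+\tilde w)}{2+\tilde w}\left[(1+\tilde w)E-\sqrt{E^2+\tilde w(2+\tilde w)}\right]. \tag{C.2}$$

There is again no lower bound on $E_N$, so the steep phase can extend through the mass thresholds.
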